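# Nonabelian Gauge Symmetry from Physical Unitarity in the Causal Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** – In the causal approach to Yang-Mills theory, gauge invariance with respect to the free BRS charge fixes the coupling and is sufficient for unitarity on the physical subspace. We prove a converse. We assume neither a BRS charge nor a Ward identity. We require only that the unphysical intermediate states cancel, at each set of intermediate momenta, in products of tree amplitudes.

For every compact simple colour group, a normalizable coupling has this property if and only if it is gauge invariant at tree level, possibly after exchanging ghosts and antighosts. Unitarity thus fixes the ghost couplings as well as the gluon couplings, including the four-ghost vertex. The result holds in all linear gauges with $\xi\neq0$, and for generic couplings without colour symmetry. It fails for product groups.

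## 1. Introduction

The Epstein-Glaser method [1] constructs the series

$$S(g)=1+\sum_{n\ge1}\frac1{n!}\int d^4x_1\dots d^4x_n\,T_n(x_1,\dots,x_n)\,g(x_1)\dots g(x_n)\tag{1.1}$$

inductively from $T_1$, on the Fock space of free fields. For massless vector fields and their ghosts this space has an indefinite metric, and only the transverse gluons are physical. One controls the other modes by requiring gauge invariance,

$$[Q,T_n]=i\sum_{l=1}^n\partial^{x_l}_\mu T^\mu_{n/l},\tag{A}$$

where $Q$ is the free BRS charge and $T^\mu_{n/l}$ contains one auxiliary vertex.

Hurth [2] classified the normalizable, colour invariant solutions of (A). He showed that the second order produces the four-gluon and four-ghost vertices, and he treated general $\xi$-gauges. Dütsch [3] followed the resulting freedom to higher orders. Aste and Scharf [4] dispensed with colour symmetry. For massive fields, Dütsch and Schroer [5] weakened (A) to the condition that $S$ preserve the kernel of $Q$.

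All these classifications start from $Q$. Its main justification is that it guarantees unitarity [6,7], the requirement which led Feynman to the ghosts [8]. It is therefore natural to ask whether gauge invariance is also necessary. For abstract pseudo-unitary operators it is not [5, Lemma 1]. Derivations of the Yang-Mills coupling from physical amplitudes [9,10] or from string-localized fields [11] do not decide the question, since they contain no ghosts.

We show that for local normalizable couplings the answer is affirmative, if unitarity is imposed at fixed intermediate momenta. The classification of [2] then follows without hypothesis (A). We know of no earlier result of this kind.

The proof uses three familiar tools: soft emission [9], residues at complex momenta [10,12], and classical solutions as generators of tree graphs [13]. The main observation is that soft gluons act on each intermediate line separately. This turns unitarity into trace identities for the ghost coupling matrices.

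Section 2 formulates the unitarity condition. Section 3 contains the classification, and section 4 extends it to $\xi$-gauges. The gluon couplings are determined in Appendix A and the ghost couplings in Appendix B.

## 2. A Condition of Physical Unitarity

We consider $N$ massless vector fields $A^a_\mu$ and fermionic ghosts $u^a,\tilde u^a$, first in the Feynman gauge:

$$L_0=-\tfrac14(\partial_\mu A_\nu-\partial_\nu A_\mu)^2-\tfrac12(\partial\cdot A)^2+\partial_\mu\tilde u\cdot\partial^\mu u .\tag{2.1}$$

Colour indices are contracted with the Euclidean product of $\mathbb R^N$. As in [2], the interaction is pseudo-hermitean, has no quadratic terms, and satisfies:

- **(B)** invariance under $L_+^\uparrow$;
- **(D)** ghost number zero;
- **(E)** mass dimension at most four.

Invariance under a colour group is called **(C)** and is assumed only where stated. No discrete symmetry is assumed.

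A connected tree graph with $n$ cubic vertices has singular order at most $2-n$. The only freedom in normalizing tree graphs is therefore a quartic term in second order. Hence the tree distributions are given by the Feynman rules of $L=L_0+L_3+L_4$, where we absorb the coupling constant. Up to a divergence,

$$\begin{aligned}L_3={}&t_{abc}A^a_\mu A^b_\nu\partial^\mu A^{c\nu}+e_{abc}\,\varepsilon^{\mu\nu\rho\sigma}A^a_\mu A^b_\nu\partial_\rho A^c_\sigma-(\partial\cdot A)\cdot d(A_\mu,A^\mu)\\&-\tilde u\cdot\big(2X_aA^a_\mu\partial^\mu+Z_a\,\partial\cdot A^a\big)u .\end{aligned}\tag{2.2}$$

Here $t_{abc}=-t_{acb}$ and $e_{abc}=-e_{bac}$. The map $d:\mathbb R^N\times\mathbb R^N\to\mathbb R^N$ is symmetric and bilinear, and $X_a,Z_a$ are $N\times N$ matrices. The term $L_4$ is an arbitrary combination of monomials of the types $(A\cdot A)(A\cdot A)$, $\varepsilon AAAA$, $(A\cdot A)\tilde uu$ and $\tilde u\tilde uuu$. All coefficients are real.

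A *change of ghost basis* is a substitution $u\to Ou$, $\tilde u\to(O^T)^{-1}\tilde u$ with $O\in GL(N,\mathbb R)$, possibly combined with the *exchange* $u\to i\tilde u$, $\tilde u\to iu$. It preserves $L_0$ and the physical subspace. The exchange replaces $X_a$ by

$$X_a^*:=-X_a^T .$$

Let $P$ project onto the states that contain only transverse gluons. For a pseudo-unitary $S$, physical unitarity means that the states in the range of $1-P$ drop out of the sum over intermediate states. For massless gluons the momentum integrals in this sum are infrared divergent in the adiabatic limit. We therefore impose the cancellation before integration.

Let $H_k$ be the $6N$-dimensional space of one-particle states with momentum $k$. Let $E$ be a set of transverse gluons, each incoming or outgoing. We write

$$\Psi(E)\in H_{k_1}\otimes\dots\otimes H_{k_m}$$

for the connected tree amplitude with legs $E$ and $m$ further outgoing legs of arbitrary type. Momenta are *non-exceptional* if no propagator denominator vanishes. Our condition is

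$$\big\langle\Psi(E'),(1-P)\Psi(E)\big\rangle=0\tag{U}$$

for all $m\ge1$, all non-exceptional momenta, and all $E,E'$ compatible with the same $k_1,\dots,k_m$. The bracket is the indefinite product.

Condition (U) says that a measurement of the momenta of the $m$ particles receives no contribution from unphysical states in lowest order. It does not mention $Q$.

We recall the known solutions [2,4,14]. Let $f_{abc}$ be totally antisymmetric structure constants, with bracket $[\cdot,\cdot]$, covariant derivative $D$ and field strength $F$. Put

$$\chi=\partial\cdot A+d(A_\mu,A^\mu),\qquad Mu=\partial\cdot Du+2d(A_\mu,D^\mu u).\tag{2.3}$$

For a real trilinear form $\zeta$, antisymmetric in its first two arguments, define

$$L_{f,d,\zeta}=-\tfrac14F^2+B\cdot\chi+\tfrac12B^2-\tilde u\cdot Mu+\zeta(B,\tilde u,u)-\tfrac14\zeta(\tilde u,\tilde u,[u,u]).\tag{2.4}$$

The auxiliary field $B$ is to be eliminated by its algebraic field equation.

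**Theorem 2.1 (Sufficiency).** The tree distributions of (2.4) satisfy (A). Condition (A) for tree graphs implies (U).

*Proof.* Let $sA=Du$, $su=-\frac12[u,u]$, $s\tilde u=B$ and $sB=0$. Then (2.4) equals $-\frac14F^2+s\big[\tilde u\cdot(\chi+\frac12B)+\frac12\zeta(\tilde u,\tilde u,u)\big]$, so it is BRS invariant. By Dütsch's theorem [15], BRS invariance of a Lagrangian up to a divergence implies (A) for tree graphs in all orders. The higher terms of the Lagrangian enter there as normalization terms.

The second statement is the argument of Kugo and Ojima [6]. Divergences do not contribute to amplitudes at non-exceptional momenta, so (A) gives $Q\Psi(E)=0$. At fixed momenta, $1-P=Q\mathcal K+\mathcal KQ$ for some operator $\mathcal K$. Since $Q$ is symmetric for the indefinite product, (U) follows. ∎

## 3. The Most General Unitary Coupling

**Theorem 3.1 (Necessity of Gauge Invariance).** Let $G$ be a compact connected simple Lie group, acting on $A,u,\tilde u$ in the adjoint representation. Let $L$ satisfy (B)–(E), with $t\ne0$. The following statements are equivalent.

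1. $L$ satisfies (U).
2. The tree distributions satisfy (A), possibly after the exchange of ghosts and antighosts.
3. Up to a divergence and possibly that exchange,

$$L=-\tfrac14F^2-\tfrac12\big(\chi+\beta[\tilde u,u]\big)^2-\tilde u\cdot Mu-\tfrac\beta4[\tilde u,\tilde u]\cdot[u,u].\tag{3.1}$$

Here $f$ is a multiple of the structure constants of $G$ and $\beta$ is real. The tensor $d$ is a real multiple of the symmetric invariant if the Lie algebra is $su(n)$ with $n\ge3$, and is zero otherwise.

**Theorem 3.2 (No Colour Symmetry).** Let $L$ satisfy (B), (D) and (E). Assume that $x^at_{abc}=0$ only for $x=0$. Assume also that the family $X=(X_a)$ is irreducible over $\mathbb C$ and not equivalent to $X^*$. Then the following statements are equivalent.

1. $L$ satisfies (U).
2. The tree distributions satisfy (A) in some ghost basis.
3. In some ghost basis, $L$ has the form (2.4) up to a divergence.

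By Theorem 2.1, only the implication $1\Rightarrow3$ remains to be shown. It rests on three lemmas, the first two of which need only (B), (D) and (E).

**Lemma 3.3.** If (U) holds, the ghost-free part of $L$ is $-\frac14F^2-\frac12\chi^2$ up to a divergence. The tensor $f=-t$ is totally antisymmetric and obeys the Jacobi identity.

The proof is in Appendix A. The Lagrangians (2.4) with the same $f$ and $d$ have the ghost matrices

$$X^0_ab=\tfrac12[a,b]+d(a,b).\tag{3.2}$$

**Lemma 3.4.** If (U) holds, then $X\oplus X^*$ and $X^0\oplus X^{0*}$ have the same composition factors.

**Lemma 3.5.** Assume (U), $X=X^0$, and one of the following.

- **(I)** The Lie algebra defined by $f$ is semisimple, and $X$ is irreducible over $\mathbb C$ and inequivalent to $X^*$.
- **(II)** The coupling is invariant under a simple group as in Theorem 3.1, $t\neq0$, and $d=0$.

Then $L$ has the form (2.4).

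Lemmas 3.4 and 3.5 are proved in Appendix B.

*Proof of Theorem 3.2.* The Lie algebra of Lemma 3.3 is compact and has no centre, so it is semisimple. By Lemma 3.4, $X^0$ is equivalent to $X$ or $X^*$. Real families that are equivalent over $\mathbb C$ are equivalent over $\mathbb R$. A change of ghost basis therefore gives $X=X^0$, and case (I) applies. ∎

*Proof of Theorem 3.1.* The invariant tensors of rank three are spanned by the structure constants and, for $su(n)$ with $n\geq3$, one totally symmetric tensor. This gives the stated form of $f$ and $d$.

We claim that $X^0$ is irreducible. The unital complex algebra generated by the $X_a^0$ is stable under $G$. Its radical maps $\mathfrak g_{\mathbb C}$ into a proper invariant subspace, so the radical vanishes. Its central idempotents are fixed by the connected group $G$, so they are scalars. Thus $\mathfrak g_{\mathbb C}=V_1\otimes V_2$, and the algebra is $\mathrm{End}\,V_1$.

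Derivations of a matrix algebra are inner, so $\mathfrak g$ acts on each factor. A tensor product of two nontrivial representations of a simple Lie algebra is reducible. Hence one factor is one-dimensional. It is not $V_1$, because $X^0\ne0$ and $\mathfrak g$ has no invariant linear form. This proves the claim.

An intertwiner between two irreducible $G$-equivariant families is unique up to a factor. It therefore transforms by a character of $G$, which is trivial, and so it is a scalar. Two such families are thus equivalent only if they are equal.

By Lemma 3.4 we have $X=X^0$, possibly after the exchange. Moreover $X^0$ is equivalent to $X^{0*}$ only if $d=0$. So case (I) or case (II) applies. Finally, $\zeta$ is invariant and hence equals $\beta f$. ∎

We add some **remarks**.

- The parameters $\beta$ and $d$ correspond to the coboundary couplings $d_Q(f\,u\tilde u\tilde u)$ and $d_Q(d\,AA\tilde u)$ of [2, Lemma 3.1]. Theorem 3.1 also gives the quartic terms belonging to $d$, which [2] removes by discrete symmetries.

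- The Jacobi identity gives $[\tilde u,u]^2=-\frac12[\tilde u,\tilde u]\cdot[u,u]$. The four-ghost vertex required by unitarity is therefore
$$\tfrac14\beta(\beta-1)\,[\tilde u,\tilde u]\cdot[u,u].\tag{3.3}$$

- The tree-level form of the condition $S\ker Q\subset\ker Q$ of [5] gives $Q\Psi(E)=0$ and hence (U). For the couplings considered here it is therefore equivalent to (A) as well.

- The hypotheses of Theorem 3.2 are open conditions. They hold, for instance, near every $SU(n)$ solution with $d\neq0$.

- The proofs use (U) only for $m\le4$.

The simplicity of $G$ cannot be dropped.

**Proposition 3.6.** Let $G=H\times H$ with $H$ compact and simple. Add to the Faddeev-Popov Lagrangian ($d=\zeta=0$) the invariant term

$$c\,(\tilde u_1\cdot A_{1\mu})(u_2\cdot A_2^\mu),\qquad c\in\mathbb R\setminus\{0\},$$

where the subscripts label the two factors. Then (U) holds, but (A) fails in every ghost basis.

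*Proof.* The part of $\Psi(E)$ of order $c^j$ carries ghost number $j$ with respect to the second factor. The indefinite product pairs opposite ghost numbers. Only the terms with $j=0$ therefore contribute to (U), and Theorem 2.1 applies to them.

Now let $E$ consist of one incoming gluon from each factor, and let $m=2$. Then $\Psi(E)$ has a nonzero ghost-antighost component and no two-gluon component. In no ghost basis does $Q$ annihilate such a state. ∎

## 4. Linear $\xi$-Gauges

For $\xi\ne0$, replace $\frac12(\partial\cdot A)^2$ in (2.1) by $\frac1{2\xi}(\partial\cdot A)^2$. Replace $\frac12B^2$ in (2.4) by $\frac\xi2B^2$. The squared gauge fixing terms in (3.1) and Lemma 3.3 then acquire a factor $1/\xi$. The gluon two-point function is proportional to

$$\theta(k^0)\big[-g_{\mu\nu}\delta(k^2)+(\xi-1)k_\mu k_\nu\delta'(k^2)\big].\tag{4.1}$$

Condition (U) is now read as an identity of distributions at non-exceptional momenta. Contracting the two amputated tree functions with $m$ two-point functions must give the same result as contracting them with the transverse parts only.

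**Theorem 4.1.** Theorems 2.1, 3.1 and 3.2 hold for every $\xi\ne0$. The coefficient in (3.3) becomes $\beta(\beta-\xi)/4\xi$.

*Proof.* Let $\xi\ne1$. We first treat sufficiency. The theorem of [15] applies as before. At each nonzero spatial momentum, the unphysical modes still form a quartet under $Q$. Hence $\langle\Psi',(1-P)\Psi\rangle=0$ for $Q$-closed vectors.

The one-particle momentum operators commute with $Q$ and $P$. So does any smooth function $h$ of them, defined on the Jordan blocks by its Taylor expansion. For wave packets of transverse gluons this gives $\langle\Psi',(1-P)h\Psi\rangle=0$, which is (U).

For necessity we go through the appendices.

- Multiply (U) for $m=1$ by $k^2$ and set $E'=E$. Only the dipole term survives, and it gives $|\mathcal M(p_0)|^2=0$ in the notation of Appendix A. Lorentz invariance and polynomiality in the polarizations then give (A.3).

- In step 2 of Appendix A, both vertices vanish at the pole when contracted with the exchanged momentum $q$. The additional term $q_\mu q_\nu/(q^2)^2$ in the propagator therefore has no residue. Step 3 is unchanged.

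- In B.2 and B.4 the theories being compared differ only in components whose $m$ legs are all ghosts. All residues are taken on ghost lines. The backgrounds have $B=0$ and do not depend on $\xi$. In (B.8) only $C_0$ changes, and in case (II) it keeps its colour structure.

- In B.3 the difference of the amplitudes couples to the free field $B=-\partial\cdot A/\xi$. By (4.1), $\langle BB\rangle=0$ and $\langle BA_\mu\rangle\propto k_\mu\theta(k^0)\delta(k^2)$ for every $\xi$. Hence (B.5) is unchanged. ∎

## Conclusions

For a simple colour group, the cancellation of unphysical states at fixed momenta is equivalent to causal gauge invariance of the tree distributions. The conservation of $Q$ thus becomes a consequence of unitarity. Intermediate states with one particle fix the gluon couplings. Those with two and three particles fix the terms bilinear in the ghosts, and those with four fix the four-ghost vertex.

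We have not treated matter fields or the normalization of loop graphs. Two further questions remain open. One is whether a regularized condition of unitarity, integrated over the intermediate momenta, already suffices. The other concerns couplings without colour symmetry for which $X$ is equivalent to $X^*$. For these we have only Lemmas 3.3 and 3.4.

## Appendix A

We prove Lemma 3.3. Let $\mathcal M(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)$ be the four-gluon tree amplitude with its factor $i$ removed. It is real for real arguments. Legs 0 and 1 are outgoing, but we sign the momenta so that $\sum p_i=0$.

**1. The Ward identity.** Fix the colours of legs 1, 2, 3 and regard $\mathcal M$ as a vector in the colour of leg 0. For real $\epsilon_i\in p_i^\perp$, define

$$\mathcal M(v)=\mathcal M(v,\epsilon_1,\epsilon_2,\epsilon_3),\qquad v\cdot n=\det(v,\epsilon_1,\epsilon_2,\epsilon_3),\qquad\Lambda=p_0\cdot n .$$

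If $n$ is timelike, the $\epsilon_i$ are transverse in its rest frame. The transverse polarization sum for leg 0 in that frame is

$$-g^{\mu\nu}+\frac{p_0^\mu n^\nu+n^\mu p_0^\nu}{\Lambda}-\frac{n^2p_0^\mu p_0^\nu}{\Lambda^2}.$$

By (B), condition (U) with $m=1$ and $E'=E$ therefore gives

$$2\Lambda\,\mathcal M(p_0)\cdot\mathcal M(n)=n^2\,|\mathcal M(p_0)|^2 .\tag{A.1}$$

This identity is polynomial in the $\epsilon_i$ and holds on an open set. So it holds for all $\epsilon_i\in p_i^\perp$.

For generic $\epsilon_2,\epsilon_3$, the equation $\Lambda=0$ defines a plane of vectors $\epsilon_1$. On this plane $n^2\ne0$ generically. Indeed, a nonzero null vector orthogonal to $p_0$ is parallel to $p_0$, which would force $\epsilon_2\cdot p_0=0$.

By (A.1), $\mathcal M(p_0)$ vanishes on this plane. So $\mathcal M(p_0)/\Lambda$ is independent of $\epsilon_1$, and likewise of $\epsilon_2$ and $\epsilon_3$. Thus

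$$\mathcal M(p_0)=\phi\,\Lambda,\qquad 2\phi\cdot\mathcal M(n)=n^2|\phi|^2 ,\tag{A.2}$$

with $\phi$ independent of the polarizations.

The same argument for leg 1 gives

$$\mathcal M(\epsilon_0,p_1,\epsilon_2,\epsilon_3)=\phi'\det(\epsilon_0,p_1,\epsilon_2,\epsilon_3)\qquad\text{for }\epsilon_0\in p_0^\perp .$$

The choice $\epsilon_0=p_0$ shows that $\phi'=\phi$.

Now put $\epsilon_i=p_i$ for $i=1,2,3$. Then $n\in p_0^\perp$ and $n^2\ne0$, and the last formula gives $\mathcal M(n)=\phi\,n^2$. Equation (A.2) becomes $2|\phi|^2=|\phi|^2$. Hence

$$\mathcal M(p_0,\epsilon_1,\epsilon_2,\epsilon_3)=0\qquad(\epsilon_i\in p_i^\perp).\tag{A.3}$$

This extends to complex momenta, as explained in B.1.

**2. The cubic terms.** Evaluate the gluon vertex of (2.2) on complex null momenta $p+p'+q=0$. Take colours $a,b,c$ and polarizations $p$, $\epsilon\in p'^\perp$ and $\eta$, the last arbitrary. Up to a constant factor and multiples of $q\cdot\eta$, the vertex equals

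$$\sigma_{abc}\,(\epsilon\cdot p)(\eta\cdot p)+\sigma'_{abc}\,\varepsilon(p,\epsilon,q,\eta),$$

where

$$\sigma_{abc}=t_{bca}+t_{cba},\qquad\sigma'_{abc}=e_{abc}+e_{acb}.$$

The plane spanned by $p$ and $q$ is totally null, so it is self-dual or anti-self-dual. Modulo $q\cdot\eta$, the vertex is accordingly

$$(\sigma\pm i\sigma')_{abc}\,(\epsilon\cdot p)(\eta\cdot p).$$

Take the residue of $\mathcal M(p_0,p_1,\epsilon_2,\epsilon_3)=0$ at $(p_0+p_2)^2=0$, using a configuration of the type (B.2). There $p_0\cdot p_1\neq0$, so the null planes at the two vertices are distinct. They share the exchanged momentum and therefore have opposite duality. The multiples of $q\cdot\eta$ drop out.

The residue is a nonzero multiple of

$$\sum_c(\sigma\pm i\sigma')_{abc}\,(\sigma\mp i\sigma')_{a'b'c}.$$

Setting $a'=a$ and $b'=b$ gives $\sigma=\sigma'=0$. So $t$ and $e$ are totally antisymmetric, and the $e$-term is a divergence.

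**3. The quartic terms.** This last step is the standard one. Define $F$ with $f=-t$, without assuming the Jacobi identity. The gluon part of $L$ is then $-\frac14F^2-\frac12\chi^2+L'$ for some quartic term $L'$.

The tensor $d$ does not contribute to (A.3). Its vertex couples only to the longitudinal part of the exchanged line, which annihilates the conserved $f$-current. The exchange between two $d$-vertices cancels the quartic part of $-\frac12\chi^2$.

Under $\delta A=D\theta$, the variation of $F^2$ is a nonzero multiple of $J_{abcd}\,\theta^aF^b_{\mu\nu}A^{c\mu}A^{d\nu}$, where $J$ is the Jacobiator of $f$. So (A.3) reads

$$\sum_{\text{cyclic}(1,2,3)}(\epsilon_1\cdot\epsilon_2)\;\epsilon_3\cdot\big[cJ\,(p_1-p_2)+h_3\,p_0\big]+h'\Lambda=0 .$$

Here $c\neq0$, and $h_1,h_2,h_3,h'$ are the coefficients of the vertex of $L'$.

Choose $\epsilon_1=\epsilon_2$ orthogonal to all momenta, and $\epsilon_3$ in the span of the momenta. The forms $\epsilon_3\cdot(p_1-p_2)$ and $\epsilon_3\cdot p_0$ are independent, so $J=h_3=0$. In the same way $h_1=h_2=0$, and then $h'=0$. ∎

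## Appendix B

We prove Lemmas 3.4 and 3.5 by comparing $L$ with reference Lagrangians (2.4) that have the same gluon part. These satisfy (U) by Theorem 2.1.

We combine the ghost and antighost colours into $\mathbb C^{2N}$ and put

$$\omega\big((v,\tilde v),(v',\tilde v')\big)=\tilde v\cdot v'-v\cdot\tilde v',\qquad\mathcal X_a=X_a\oplus X_a^* .$$

The adjoint with respect to $\omega$ is $(T\oplus T')^\dagger=T'^T\oplus T^T$. In particular $\mathcal X_a^\dagger=-\mathcal X_a$.

### B.1 Residues and soft gluons

Fix $m\ge2$ and generic real momenta $k_j=\lambda_j\tilde\lambda_j$, in spinor notation, with sum $K$. Let $E$ consist of $r\ge2$ incoming gluons with momenta $p_i$.

For $K^2\ne0$, the equation $\sum p_i=K$ is linear and of maximal rank in the dotted spinors of the $p_i$. Its complex solutions therefore form an irreducible variety, in which the real solutions are Zariski dense. The same holds if the polarizations are included, or if the $k_j$ are allowed to vary. A complex polarization is called transverse if it is orthogonal to its momentum and to the time axis. We consider only momenta that are not orthogonal to that axis.

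Let $\Theta(E)$ be a rational function with values in tensors over $\mathbb C^{2N}$, with one index for each leg $j$. We assume the following factorization for each gluon $(p,\epsilon,a)$ of $E$. The pole at $(k_j-p)^2=0$ is simple. Its residue is a fixed nonzero multiple of $\epsilon\cdot k_j$ times $\Theta$ for the remaining gluons, taken with momentum $k_j-p$ on leg $j$ and with $\mathcal X_a$ acting on that leg.

Amplitudes whose $m$ legs are all ghosts factorize in this way, because a transverse gluon couples to a ghost line only through $X_a$. We also admit pairs of such functions, each member with its own matrices $\mathcal X_a$.

Let $\mathcal N$ be the complex span of the values $\Theta(E)$ for all real $E$ with $r\geq2$.

**Lemma B.1.**

(a) If exactly the denominators $D_1,\dots,D_s$ vanish at a complex $E$, and they occur as simple poles, then $(D_1\cdots D_s\Theta)(E)\in\mathcal N$.

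(b) The space $\mathcal N$ is stable under the action of $\mathcal X_a$ on any single leg.

*Proof.* A linear form that annihilates $\mathcal N$ annihilates the rational function $\Theta$ identically. This gives (a).

For (b), take a real $E$ and put $q=\lambda_j\tilde\mu$ with generic $\tilde\mu$. Add a gluon of momentum $\tau q$, and move the other gluon momenta by $O(\tau)$ to keep $K$ fixed. For small $\tau\ne0$, the only vanishing denominator is $(k_j-\tau q)^2$.

Since $q$ is not parallel to $k_j$, some transverse polarization of the new gluon has $\epsilon\cdot k_j\ne0$. Apply (a), divide by $\epsilon\cdot k_j$ and let $\tau\to0$. ∎

### B.2 Two intermediate particles

Take the reference theory with $\zeta=0$. The two-gluon components of $\Psi$ agree in the two theories. Write the ghost components as $\omega(\cdot,\mathcal G\,\cdot)$ and $\omega(\cdot,\mathcal G^0\,\cdot)$, and let $\Theta=(\mathcal G,\mathcal G^0)$. Subtracting the two conditions (U) gives

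$$\operatorname{tr}\big(\mathcal G\,\overline{\mathcal G'}^{\,\dagger}\big)=\operatorname{tr}\big(\mathcal G^0\,\overline{\mathcal G^{0\prime}}^{\,\dagger}\big)\tag{B.1}$$

for any two elements of $\mathcal N$.

For small $\tau\neq0$, choose

$$p_1=\lambda_1(\tilde\lambda_1+\tau\tilde\lambda_2),\qquad p_2=(\lambda_2-\tau\lambda_1)\tilde\lambda_2 .\tag{B.2}$$

Only $(k_1-p_1)^2$ vanishes. For suitable polarizations, the residue is a nonzero multiple of $(\mathcal X_b\mathcal X_a,\mathcal X_b^0\mathcal X_a^0)$.

By Lemma B.1, $\mathcal N$ contains the corresponding pair for every word of length at least two. By (B.1), every word of length at least four has the same trace in $\mathcal X$ and in $\mathcal X^0$.

Consider a composition factor on which the generators do not all vanish. By the Jacobson density theorem, some combination of words of length at least four acts as the identity on it and as zero on all inequivalent factors. Taking traces shows that its multiplicities in $\mathcal X$ and $\mathcal X^0$ agree. The total dimensions are equal, so the multiplicities of the trivial factor agree too. This proves Lemma 3.4.

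From now on we assume the hypotheses of Lemma 3.5. Let $\mathcal E$ be the algebra generated by the $\mathcal X_a$. By the density theorem:

- in case (I), $\mathcal E$ consists of all matrices $T\oplus T'$;
- in case (II), $X_a=\frac12\mathrm{ad}_a$ and $\mathcal E$ consists of all matrices $T\oplus T$.

In both cases $\mathcal E$ is spanned by the words longer than any given length.

We can write

$$L=L_{f,d,0}+z(B,\tilde u,u)-\tilde u\cdot y_{ab}\,u\;A^a_\mu A^{b\mu}+\ell(\tilde u,\tilde u,u,u).\tag{B.3}$$

Indeed, after elimination of $B$, the trilinear form $z$ accounts for an arbitrary $Z_a$. The tensors $y$ and $\ell$ account for the remaining quartic terms.

Iterating the field equations on the plane waves of $E$ gives a formal background $(A,B)$ without ghosts, multilinear in those waves [13]. The covariant divergence of the equation for $A$ is $M^TB=0$. The free part of $B$ vanishes for transverse gluons. Hence $B=0$ and $\chi=0$, and $z$ does not enter $\mathcal G$.

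For $r=2$, the difference $\mathcal G-\mathcal G^0$ is therefore a nonzero multiple of $(\epsilon_1\cdot\epsilon_2)\,\mathcal Y$, where $\mathcal Y=y_{ab}\oplus y_{ab}^T$. The space $\mathcal N$ contains $(T,T)$ for all $T\in\mathcal E$. So (B.1) gives $\operatorname{tr}(\mathcal YT)=0$.

In case (I) this means $y=0$.

In case (II) it means that each matrix $y_{ab}$ is antisymmetric. Here $M=\partial\cdot D=M^T$ on the background, so $\mathcal G^0\in\mathcal E$. It follows that $(\mathcal Y,0)\in\mathcal N$. Pairing this element with itself gives $\operatorname{tr}y_{ab}^2=0$. Thus $y=0$ in this case too.

### B.3 Three intermediate particles

An amplitude with three legs besides $E$ is the cubic part of the action, expanded about the background and evaluated on solutions of the linearized equations. We write $\int$ for the multilinear term with the momentum delta function removed.

The ghost wave functions solve $Mu=0$ and $M^T\tilde u=0$, and we take them to be commuting. A gluon leg with polarization $\epsilon$ gives a solution $(\delta A,\delta B)$ with $M^T\delta B=0$. The free part of $\delta B$ is proportional to $\epsilon\cdot k$. For $\epsilon=k$ the solution is pure gauge: $\delta A\propto Du$ with $Mu=0$, and $\delta B=0$.

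Consequently, $z$ changes the component with a gluon on leg $i$ by a multiple of

$$(\epsilon\cdot k_i)\int z(\tilde u_i,\tilde u_j,u_l),$$

where $\{i,j,l\}=\{1,2,3\}$ and $\tilde u_i$ stands for $\delta B$. The polarization sum of two such terms vanishes, since $k_i^2=0$.

The cross terms contain the reference amplitude at $\epsilon=k_i$. Up to a constant, this is

$$W_{ij|l}=\int\tilde u_l\cdot w(u_i,u_j),$$

$$w(u,u')=2d(D_\mu u,D^\mu u')+\partial_\mu[D^\mu u,u']+2d(A_\mu,[D^\mu u,u']).\tag{B.4}$$

Since $w(u,u')-w(u',u)=M[u,u']$ and $M^T\tilde u_l=0$, the function $W_{ij|l}$ is symmetric under the exchange of legs $i$ and $j$.

Each of the six assignments of particle types contains one closed ghost line, so all have the same sign. Therefore only the part $z^+$ of $z$ that is symmetric in the first two arguments enters. With $\Delta_{ij|l}=\int z^+(\tilde u_i,\tilde u_j,u_l)$, the difference of the two conditions (U) is

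$$\sum_{l=1}^3\Big(\kappa\,\overline{W_{ij|l}(E')}\cdot\Delta_{ij|l}(E)+\bar\kappa\,\overline{\Delta_{ij|l}(E')}\cdot W_{ij|l}(E)\Big)=0 .\tag{B.5}$$

Here $\kappa\neq0$, and the dot contracts the three colours. We regard $\Delta$ and $W$ as tensors over $\mathbb C^{2N}$ with three nonzero blocks, labelled by $l$. The pair $\Theta=(\Delta,W)$ factorizes as required in B.1.

We next compute $W$. Define

$$R(a,b)=[X_a,X_b]-X_{[a,b]} .$$

Using $\partial\cdot A=-d(A_\mu,A^\mu)$, we claim that

$$w(u,u)-M\,d(u,u)+2X_uMu=4R(u,A^\mu)\partial_\mu u+O(A^2).\tag{B.6}$$

The terms without $A$ cancel by (3.2). Write $\pi=\partial_\mu u$ and $A=A^\mu$. The terms linear in $A$ from the three summands are

$$\begin{aligned}&4d([A,u],\pi)+[[A,\pi],u]+[[A,u],\pi]+2d(A,[\pi,u]),\\&-4X_AX_u\pi+[A,[u,\pi]]+2d(A,[u,\pi]),\\&4X_uX_A\pi .\end{aligned}$$

By the Jacobi identity, the double brackets add up to $2[[A,u],\pi]$. This proves (B.6).

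The second and third summands in (B.6) do not contribute to $W$, because $M^T\tilde u=0$ and $Mu=0$. Thus every term of $W$ contains an explicit factor $A$. For $r=1$, with gluon colour $a$ and colours $v_j$ on the legs,

$$W_{12|3}\propto(\epsilon\cdot k_2)\,v_3\cdot R(v_1,a)v_2+(\epsilon\cdot k_1)\,v_3\cdot R(v_2,a)v_1 .\tag{B.7}$$

Now take $r=2$. Write $\lambda_3=\alpha_1\lambda_1+\alpha_2\lambda_2$ and choose

$$p_i=k_i+\alpha_i\lambda_i\tilde\lambda_3,\qquad i=1,2 .$$

Both denominators $(k_i-p_i)^2$ vanish. The others do not, because $p_i\cdot k_3=k_i\cdot k_3$, $p_1\cdot k_2=K\cdot k_2$ and $p_2\cdot k_1=K\cdot k_1$.

The double residue of $W$ is zero, since one of the two gluons must sit in the explicit factor $A$. The double residue of $\Delta$ is the tensor $z^+$, with matrices $\mathcal X$ acting on legs 1 and 2.

By Lemma B.1, $\mathcal N$ contains the pair $(z^+,0)$ with arbitrary elements of $\mathcal E$ acting on the three legs. Insert these pairs into (B.5), and suppose that $z^+\neq0$.

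- In case (I), the elements of $\mathcal E$ can select one block and produce any colour tensor in it. Hence $W_{12|3}(E')=0$ for all $E'$.
- In case (II), $z^+$ is invariant and therefore totally symmetric. Its three blocks coincide and are transformed alike. Hence $\sum_lW_{ij|l}(E')=0$ for all $E'$.

These identities hold for generic real $k_j$, and so for all complex momenta. Attach a soft gluon to a generic configuration with $r=1$ and take the residue. Since the $X_a$ generate all matrices, the same identities hold for $r=1$. There $\epsilon\cdot k_1$ and $\epsilon\cdot k_2$ are independent, and $\sum_j\epsilon\cdot k_j=0$.

In case (I), (B.7) now gives $R=0$. Then $X$ is a real representation of a compact semisimple Lie algebra. It is therefore equivalent to $X^*$, contrary to the hypothesis.

In case (II), $R(a,b)=-\frac14\mathrm{ad}_{[a,b]}$. For $v_1=v_3=v$ and $v_2=a$, the sum of the three expressions (B.7) is

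$$(2\epsilon\cdot k_2-\epsilon\cdot k_1-\epsilon\cdot k_3)\;v\cdot R(v,a)a=\tfrac34(\epsilon\cdot k_2)\,\big|[v,a]\big|^2 .$$

This does not vanish identically, which is again a contradiction. Hence $z^+=0$.

### B.4 Four intermediate particles

We may now take (2.4) with $\zeta=z$ as the reference theory. It differs from $L$ only by a four-ghost vertex $\delta$. This is a real antisymmetric 4-form on $\mathbb C^{2N}$ of ghost number zero.

Let $\Theta$ be the pair of four-ghost components of the two theories. All other components agree. By (U), the indefinite product therefore has the same value on the first and on the second members of any two elements of $\mathcal N$. On ghost legs this product is contraction with $\omega^{-1}$.

Take $r=3$ and

$$p_1=\lambda_1\tilde\mu_1,\qquad p_2=\lambda_2\tilde\mu_2,\qquad p_3=\mu\tilde\lambda_3 .$$

The spinor $\mu$ is free, and momentum conservation fixes $\tilde\mu_1$ and $\tilde\mu_2$. The vectors $k'_j=k_j-p_j$ for $j\le3$ and $k_4'=k_4$ are null, with sum zero. Let $s_{ij}$ be their invariants. The ratio $s_{12}/s_{13}$ is, up to sign, a cross ratio of $\lambda_1,\lambda_2,\lambda_3-\mu,\lambda_4$. It takes infinitely many values as $\mu$ varies.

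For generic $k_j$ and $\mu$, only the three denominators $(k_j-p_j)^2$ vanish. As the family is irreducible, one complex example proves this. Start from generic $k'_j$ and add small generic $p_j$ of the stated form. There are three kinds of channel.

- A channel with two legs $k_j$ on each side is close to one of the $s_{ij}$.
- A channel containing only gluons is nonzero by genericity.
- The channel $(k_j-\sum_{i\in I}p_i)^2$ has the leading term $-2k_j'\cdot\sum_{i\in I\setminus\{j\}}p_i$. This is nonzero unless $I=\{j\}$.

The triple residue is proportional to $(\mathcal M_4+\delta,\mathcal M_4)$, with matrices $\mathcal X$ on legs 1, 2, 3. Here $\mathcal M_4$ is the four-ghost amplitude of the reference theory at the momenta $k_j'$:

$$\mathcal M_4=\frac{s_{13}-s_{14}}{s_{12}}\,C_{12}+(\text{two permuted terms})+C_0 .\tag{B.8}$$

The tensor $C_{12}$ is a nonzero multiple of $\sum_a\omega(\cdot,\mathcal X_a\cdot)\otimes\omega(\cdot,\mathcal X_a\cdot)$. The tensor $C_0$ is a constant antisymmetric 4-form. The $Z$-vertices contribute only to $C_0$, because the antisymmetrized ghost current is conserved.

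The four functions of $s_{12}/s_{13}$ in (B.8) are linearly independent. By Lemma B.1, $\mathcal N$ therefore contains

$$(TC_{12},\,TC_{12})\qquad\text{and}\qquad\big(T(C_0+\delta),\,TC_0\big)$$

for all $T\in\mathcal E^{\otimes4}$. For all such $T,T'$ we obtain

$$\langle T'C_{12},T\delta\rangle=0,\tag{B.9}$$

$$\langle T'C_0,T\delta\rangle+\langle T'\delta,TC_0\rangle+\langle T'\delta,T\delta\rangle=0 .\tag{B.10}$$

In case (I), the block of $C_{12}$ of type $(u,\tilde u,u,\tilde u)$ is proportional to $\sum_aX_a\otimes X_a$. This is nonzero because the $X_a$ are real. The operators $T'$ turn it into an arbitrary tensor of that type. So (B.9) gives $\delta=0$.

In case (II), write $\mathbb C^{2N}=\mathbb C^N\otimes\mathbb C^2$. The operators $T,T'$ act arbitrarily on the colours and trivially on $\mathbb C^2$. Hence (B.9) and (B.10) hold for each pair of colour components separately.

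These components lie in the ghost-number-zero subspace $V$ of $(\mathbb R^2)^{\otimes4}$. It has dimension six and is the permutation module of $S_4$ on two-element subsets. Thus

$$V=V_1\oplus V_2\oplus V_3,$$

with inequivalent irreducible summands of dimensions 1, 2 and 3. The indefinite product is $S_4$-invariant and nondegenerate on $V$. It is therefore nondegenerate on every invariant subspace.

Let $\mathcal D\subset V$ be the span of the colour components of $\delta$. It is invariant because $\delta$ is antisymmetric.

The components of $C_{12}$ are multiples of $\varepsilon_{12}\varepsilon_{34}$, where $\varepsilon$ is now the antisymmetric form on $\mathbb R^2$. The permutations of this tensor span $V_2$. So (B.9) gives $\mathcal D\perp V_2$.

In the reference theory $d=0$ and $\zeta=\beta f$. The colour tensors of $C_0$ are thus combinations of $f_{a_1a_2e}f_{a_3a_4e}$ and its permutations. By the Jacobi identity, these span the two-dimensional irreducible representation of $S_4$. That representation is unchanged by tensoring with the sign. Since $C_0$ is antisymmetric, its components lie in $V_2$.

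The first two terms of (B.10) therefore vanish, and $\mathcal D$ is totally isotropic. As it is also nondegenerate, $\mathcal D=0$.

So $\delta=0$ in both cases, which proves Lemma 3.5. ∎
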